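\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{parisi}{Parisi formula}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{[-1,1]^N}
\newcommand{\hcube}{\{-1,1\}^N}
\newcommand{\FTAP}{F_{\mathrm{TAP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}

\title{The TAP maximum and the free energy of Ising spin glasses:\\
a proof without the band theorem or Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
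Pei proved that, in every mixed $p$-spin Ising model whose mixture has radius of convergence
above one, the maximum of the generalized TAP free energy is exponentially equivalent to
$\log Z_N$. That proof rests on the band theorem of Chen, Panchenko and Subag and on Ramsey's
theorem. We prove the full statement with neither. A weak external field, chosen by maximizing one
function, makes the overlap concentrate for every realization of the disorder. Resampling a small
part of the disorder then reduces the problem to an expected free energy, which the Parisi formula
evaluates. No other result on spin glasses is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a mixture $\xi(t)=\sum_{p\ge2}\beta_p^2t^p\not\equiv0$, write $R(x,y)=x\cdot y/N$, and let
$H=H_N$ be a centered Gaussian field on $\cube$ with covariance $N\xi(R(x,y))$. We compare
\[
 \log Z_N=\log\Bigl(2^{-N}\sum_{\sigma\in\hcube}e^{H(\sigma)}\Bigr)
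 \qquad\text{and}\qquad M_N=\sup_{\cube}\FTAP ,
\]
where $\FTAP$ is the generalized TAP free energy of Chen, Panchenko and Subag \cite{CPS}, recalled
below. They showed that the difference is $o(N)$ in probability. Following a suggestion of Boursier
\cite[Remark~1.3]{Bou}, Pei showed that the agreement survives on every event whose probability is
only exponentially small \cite[Theorem~1]{Pei}.

\begin{theorem}[Exponential equivalence; Pei]\label{thm:main}
Suppose that $\xi$ has radius of convergence greater than one. Then $\FTAP$ almost surely has a
maximizer. Put $U_N=M_N/N$ and $V_N=N^{-1}\log Z_N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $t>0$, $N^{-1}\log\Prob(|U_N-V_N|>t)\to-\infty$.
\item For all $\theta\in\R$, $\log\E e^{\theta M_N}-\log\E Z_N^\theta=o(N)$.
\item Given $f\in\R$, $0<t<\delta$ and $c>0$, once $N$ is large,
\[
 \Prob(|V_N-f|\le\delta-t)-e^{-cN}\le\Prob(|U_N-f|\le\delta)\le\Prob(|V_N-f|\le\delta+t)+e^{-cN}.
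\]
The local rate $\lim_{\delta\downarrow0}\liminf_NN^{-1}\log\Prob(|U_N-f|\le\delta)$ is unchanged
when $V_N$ replaces $U_N$, and so is its version with $\limsup_N$. A large deviation principle at
speed $N$ with a good rate function for either sequence holds for the other, with the same rate
function.
\end{enumerate}
\end{theorem}

The proof in \cite{Pei} starts from the band theorem \cite[Theorem~1]{CPS}, the main result of that
paper. It identifies $\FTAP(m)$ with a free energy of many nearly orthogonal replicas around $m$,
uniformly in $m$ and at every exponential rate. One inequality in (a) follows from it directly. For
the other, Ramsey's theorem supplies a point whose band is heavy.

We use neither theorem. Besides standard Gaussian and sampling inequalities, our only input for (a)
is the Parisi formula for the limit of an \emph{expected} free energy, with two-valued spins whose
law depends on the site (Section~\ref{sec:parisi}). A formula of this kind is also one of the
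ingredients of the band theorem. Some such input is unavoidable: $\FTAP(0)/N$ is the Parisi value,
so (a) implies the lower bound in the classical Parisi formula. The other results of \cite{Pei}, on
critical points and their structure, are not re-proved here.

\subsection{Setting}\label{sec:setting}

\paragraph{Notation.} For vectors of any length, $R$ is the scalar product divided by that length,
$\|x\|^2=R(x,x)$, and $|x|$ is the Euclidean norm. We write $\nu(h)=\int h\,d\nu$ and
$\kappa=\xi'(1)+\xi''(1)=\sum_pp^2\beta_p^2$.

\paragraph{The TAP free energy.} For a probability measure $\zeta$ on $[0,1]$ put
$\zeta(t)=\zeta([0,t])$, and let $\Phi_\zeta$ solve
\begin{equation}\label{eq:pde}
 \partial_t\Phi+\tfrac12\xi''(t)\bigl(\partial_b^2\Phi+\zeta(t)(\partial_b\Phi)^2\bigr)=0
\end{equation}
with $\Phi_\zeta(1,b)=\log\cosh b$. For a law $\lambda$ on $[-1,1]$ with second moment $q$, the TAP
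correction is
\begin{equation}\label{eq:T}
 T(\lambda)=\inf_\zeta\Bigl\{\int\inf_{b\in\R}\bigl[\Phi_\zeta(q,b)-ab\bigr]\,\lambda(da)
 -\frac12\int_q^1t\xi''(t)\zeta(t)\,dt\Bigr\}.
\end{equation}
For a vector $x$, $T(x)$ means $T$ at the empirical law of its coordinates. Then
$\FTAP(x)=H(x)+NT(x)$, in the normalization of \cite{Pei}.

In general $\Phi_\zeta$ is defined as a uniform limit along finitely supported measures, so we may
and do restrict \eqref{eq:T} to those. Across a step on which $\zeta(t)=z$ and $\xi'$ increases by
$v$, the solution of \eqref{eq:pde} is obtained by the Cole--Hopf operator
\[
 \CH_{z,v}\phi(b)=z^{-1}\log\E e^{z\phi(b+\sqrt v\,g)},\qquad
 \CH_{0,v}\phi(b)=\E\phi(b+\sqrt v\,g),\qquad g\sim N(0,1).
\]
This operator is monotone and commutes with adding constants. With $\langle\cdot\rangle$ the
tilted Gaussian average, $(\CH\phi)'=\langle\phi'\rangle$ and
$(\CH\phi)''=\langle\phi''\rangle+z(\langle\phi'^2\rangle-\langle\phi'\rangle^2)$. So for
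$z\in[0,1]$ it preserves the following property of $\log\cosh$:
\begin{equation}\label{eq:class}
 0\le\phi''\le1-\phi'^2 .
\end{equation}

\subsection{How the proof works}

Split the sites into $K$ equal blocks and fix the magnetization of each block. We call the
resulting set $S$ a slice, and write $m_S$ for its barycenter. Restrict the Gibbs variational
principle to measures on $S$ whose overlap is concentrated at $\|m_S\|^2$, and write its value as
$H(m_S)+B_S$. The proof is the chain
\[
 \log Z_N\approx\max_S\,[H(m_S)+B_S]\approx\max_S\,[H(m_S)+\E B_S]
 \approx\max_S\FTAP(m_S)\approx M_N .
\]
The first step is deterministic: every measure on the hypercube has a tilt of cost $O(\sqrt N)$
with concentrated overlap. The second is a union bound. There are at most $(2K)^N$ slices, and $B_S$
is sub-Gaussian with variance proxy $O(N/\sqrt K)$, so every exponential rate is reached by taking
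$K$ large. The third step concerns expectations only. Permutations act transitively on a slice, which
forces disorder chaos there. As a result $\E B_S$ is close to an ordinary free energy, given by the
Parisi formula. The last step is continuity.

\subsection{Earlier work and organization}

\paragraph{TAP free energies.} That orthogonality around a center gives enough concentration for
a union bound over centers is Subag's idea \cite{Sub}; $B_S$ is a one-replica substitute for his
replicated free energy. Removing the linear part of the recentered field and optimizing over a
deterministic external field both come from \cite{CPS}. There the optimal field serves to place zero
in the support of the overlap distribution on the band. Here it is only a Lagrange multiplier for
$K$ magnetizations, and nothing about Parisi minimizers is needed. The truncation in the degree,
the increment bound in Lemma~\ref{lem:gauss} and the passage from (a) to (b) and (c) are routine, and
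follow \cite{Pei}.

\paragraph{Tilts and chaos.} Small linear tilts were used to simplify measures on the hypercube by
Eldan \cite{Eld}. Deducing concentration where a free energy is touched from above by a smooth
function is familiar from the Hamilton--Jacobi approach, for instance in \cite{DM}. The chaos
estimate of Section~\ref{sec:chaos} adapts Chatterjee's spectral argument to slices, and the
principle that chaos produces many orthogonal near-optimal states is also his \cite{Cha09,Cha14}.

\paragraph{Organization.} Section~\ref{sec:three} states three estimates and deduces
Theorem~\ref{thm:main}. Sections~\ref{sec:tilt}--\ref{sec:parisi} prove them, independently of one
another. Appendix~\ref{app} contains two standard continuity bounds.

\section{The TAP maximum through slices: Theorem~\ref*{thm:main}}

\subsection{Three slice estimates and the proof of Theorem~\ref*{thm:main}}\label{sec:three}

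\paragraph{Slices.} Fix an integer $K\ge4$, put $\eps=2/\sqrt K$ and $n=\lfloor N/K\rfloor$, and let
$N$ be large in terms of $K$. A \emph{partition} splits the sites into $K$ labeled blocks of size $n$
and fewer than $K$ leftover sites. Let $\Pi$ be the orthogonal projection that averages a vector over
each block and keeps its leftover coordinates. A \emph{slice} of the partition is a nonempty set
\[
 S=\{\sigma\in\hcube:\ \Pi\sigma=m\},
\]
and $m=m_S$ is its \emph{center}. One partition has at most $J=2^K(n+1)^K$ slices, so all partitions
together have at most $(K+1)^NJ\le(2K)^N$. Unless stated otherwise, $\max_S$ runs over all of these.

Every $x\in\cube$ admits a partition with
\begin{equation}\label{eq:sort}
 \|x-\Pi x\|\le\eps/2 .
\end{equation}
Indeed, sort the coordinates and take consecutive blocks. The oscillations $d_k$ of $x$ on the blocks
sum to at most $2$, so $\|x-\Pi x\|^2\le K^{-1}\sum_kd_k^2/4\le1/K$. Rounding $\Pi x$ then gives a
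center with $\|x-m_S\|\le\eps$.

Fix a slice and let $q=\|m\|^2$. For $\sigma\in S$ the vector $\sigma-m$ is orthogonal to the range
of $\Pi$. Hence $R(\sigma,m)=q$, $\|\sigma-m\|\le1$, and
\[
 r(\sigma,\sigma'):=R(\sigma-m,\sigma'-m)=R(\sigma,\sigma')-q\qquad(\sigma,\sigma'\in S).
\]
Comparing covariances, the field $X(\sigma)=H(\sigma)-H(m)$ on $S$ can be represented in law as
\begin{equation}\label{eq:split}
 X(\sigma)=Y(\sigma)+\sqrt{\xi'(q)}\;w\cdot(\sigma-m).
\end{equation}
Here $w$ is a standard Gaussian vector, and $Y$ is an independent centered Gaussian field with
covariance $N\xi_q(r)$, where
\[
 \xi_q(s)=\xi(q+s)-\xi(q)-\xi'(q)s
\]
is a series with nonnegative coefficients.

Call a probability measure $\nu$ on $S$ \emph{spread} if $\nu^{\otimes2}(r^2)\le\eps^2$. The uniform
measure $u_S$ is spread, because
\begin{equation}\label{eq:moments}
 u_S^{\otimes2}(r^{2k})\le C_kN^{-k}\qquad(k\ge1),
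\end{equation}
with $C_k$ depending only on $k$. To see this, fix $\sigma'$. Then $Nr=(\sigma-m)\cdot\sigma'$ is a
sum over blocks of independent terms, each twice the centered sum of a sample without replacement from
values $\pm1$. Hoeffding's inequality \cite[Section~6]{Hoe} gives $u_S(e^{sNr})\le e^{2s^2N}$ for all
real $s$, hence \eqref{eq:moments}.

With the convex function $I(\nu)=\sum_\sigma\nu(\sigma)\log(2^N\nu(\sigma))\in[0,N\log2]$, define
\[
 B_S=\max_{\nu\text{ spread}}\bigl[\nu(X)-I(\nu)\bigr],\qquad
 f_S=\frac1N\,\E\log\Bigl(2^{-N}\sum_{\sigma\in S}e^{Y(\sigma)}\Bigr).
\]

\begin{proposition}[Some slice carries the free energy]\label{prop:tilt}
For large $N$ and every realization of $H$,
\[
 \log Z_N-3\sqrt N\le\max_S\,[H(m_S)+B_S]\le\log Z_N .
\]
\end{proposition}

\begin{proposition}[Mean value on a slice]\label{prop:chaos}
$\limsup_N\max_S|N^{-1}\E B_S-f_S|\le\sqrt{\kappa\eps}$.
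\end{proposition}

\begin{proposition}[Parisi formula on a slice]\label{prop:parisi}
If $\xi$ is a polynomial, then $\max_S|f_S-T(m_S)|\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the three propositions]
By Lemmas~\ref{lem:T} and~\ref{lem:gauss}, $\FTAP$ is almost surely continuous, so it has a maximizer.

(a) Let $c,t>0$, and suppose first that $\xi$ is a polynomial. Let $\omega$ be the modulus of
Lemma~\ref{lem:T}. Since $1/\eps=\sqrt K/2$ grows faster than $\log K$, we can fix $K$ with
\[
 \sqrt{\kappa\eps}\le t,\qquad\omega(\eps)\le t,\qquad\frac{t^2}{2\kappa\eps}\ge c+1+\log(2K).
\]
For spread $\nu$, the Gaussian variable $\nu(X)$ has variance
$N\nu^{\otimes2}(\xi(q+r)-\xi(q))\le\kappa\eps N$. By Gaussian concentration,
\[
 \Prob\bigl(|B_S-\E B_S|>tN\bigr)\le2e^{-t^2N/(2\kappa\eps)} .
\]
By Lemma~\ref{lem:gauss}, the same bound holds for the event that $|H(x)-H(m_S)|>2tN$ for some
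$x\in\cube$ with $\|x-m_S\|\le\eps$. The union of these events over all slices has probability at
most $4e^{-(c+1)N}\le e^{-cN}$. Off the union, the three propositions give, for large $N$,
\[
 \bigl|\log Z_N-\max_S\FTAP(m_S)\bigr|\le3tN .
\]
Also $0\le M_N-\max_S\FTAP(m_S)\le3tN$ there, because every point of the cube is within $\eps$ of a
center. Thus $\Prob(|M_N-\log Z_N|>6tN)\le e^{-cN}$, which proves (a) for polynomials.

For general $\xi$, let $H^{>d}$ and $\xi_{>d}$ collect the degrees above $d$. By
Lemma~\ref{lem:T}(b), deleting them changes $M_N-\log Z_N$ by at most
$2\sup|H^{>d}|+N\xi_{>d}'(1)$. Apply Lemma~\ref{lem:gauss} to $H^{>d}$ with $m=0$ and $\delta=1$.
As $\sum_{p>d}p^2\beta_p^2\to0$, for large $d$ this change exceeds $tN$ with probability at most
$e^{-cN}$. So (a) follows from the polynomial case.

(b) Both $|M_N|$ and $|\log Z_N|$ are at most $\sup|H|+N\sup|T|$. By Lemma~\ref{lem:gauss}, their
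exponential moments of any fixed real order are at most $e^{CN}$. They are also at least $e^{-CN}$,
since $\E e^W\,\E e^{-W}\ge1$. By the Cauchy--Schwarz inequality,
\[
 \E e^{\theta M_N}\le e^{|\theta|tN}\,\E Z_N^\theta
 +\bigl(\E e^{2\theta M_N}\bigr)^{1/2}\,\Prob(|U_N-V_N|>t)^{1/2},
\]
and by (a) the last term is eventually below $\E Z_N^\theta$. The same holds with $M_N$ and
$\log Z_N$ exchanged, and $t>0$ is arbitrary.

(c) The two inequalities are (a) and the triangle inequality. Take $t=\delta/2$ in them, and let
$N\to\infty$, $c\to\infty$ and $\delta\downarrow0$ in this order; this equates the local rates.
Finally, (a) is exponential equivalence, which transfers large deviation principles with good rate
functions \cite[Theorem~4.2.13]{DZ}.
\end{proof}

\subsection{A weak external field: proof of Proposition~\ref*{prop:tilt}}\label{sec:tilt}

Let $G(\sigma)=2^{-N}e^{H(\sigma)}/Z_N$. Every probability measure $\nu$ on $\hcube$ satisfies
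\begin{equation}\label{eq:gibbs}
 \nu(H)-I(\nu)=\log Z_N-\nu\bigl(\log(\nu/G)\bigr)\le\log Z_N ,
\end{equation}
which is the upper bound.

For the lower bound let $\Lambda(y)=\log G(e^{y\cdot\sigma})$, a function of at most linear growth.
Choose $y\in\R^N$ to maximize
\[
 \Lambda(y)-\tfrac12\sqrt N\,|y|^2 .
\]
Let $\mu(\sigma)=G(\sigma)e^{y\cdot\sigma-\Lambda(y)}$, and let $x\in\cube$ be the mean of $\mu$. The
gradient vanishes at $y$, so $y=x/\sqrt N$. Hence $|y\cdot\sigma|\le\sqrt N$ and
$\mu\le e^{2\sqrt N}G$. Since the maximum is global,
\[
 \log\mu\bigl(e^{u\cdot(\sigma-x)}\bigr)=\Lambda(y+u)-\Lambda(y)-u\cdot x\le\tfrac12\sqrt N\,|u|^2
 \qquad(u\in\R^N).
\]
By Chernoff's bound,
\begin{equation}\label{eq:subg}
 \mu\bigl(|R(\sigma-x,v)|>s\bigr)\le2e^{-s^2\sqrt N/2}\qquad(\|v\|\le1,\ s>0).
\end{equation}

Take a partition satisfying \eqref{eq:sort} for this $x$. One of its slices has $\mu(S)\ge1/J$; put
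$\nu=\mu(\,\cdot\mid S)\le J\mu$. For $\sigma,\sigma'\in S$ the vector $v=\sigma'-m_S$ is orthogonal
to $\Pi x-m_S$, so
\[
 |r(\sigma,\sigma')|=|R(\sigma-x,v)+R(x-\Pi x,v)|\le|R(\sigma-x,v)|+\eps/2 .
\]
Now \eqref{eq:subg} with $s=\eps/4$ gives
$\nu^{\otimes2}(r^2)\le(3\eps/4)^2+2Je^{-\eps^2\sqrt N/32}$. As $J$ is polynomial in $N$, for large
$N$ the measure $\nu$ is spread and $\nu\le e^{3\sqrt N}G$. By \eqref{eq:gibbs},
$H(m_S)+B_S\ge\log Z_N-3\sqrt N$. \qed

\begin{remark}[If the band theorem is granted]
Estimate \eqref{eq:subg} alone replaces the Ramsey lemma and the band step of \cite{Pei}. It shows
that $k$ independent samples from $\mu$ have all overlaps $R(\sigma^i,x)$ and
$R(\sigma^i,\sigma^j)$, $i\ne j$, within any fixed distance of $\|x\|^2$, with probability tending
to one. Since $G\ge e^{-2\sqrt N}\mu$, the $k$-replica band free energy at $x$ is at least
$\log Z_N-2\sqrt N-o(1)$, for every realization.
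\end{remark}

\subsection{Resampling the disorder: proof of Proposition~\ref*{prop:chaos}}\label{sec:chaos}

We use the representation \eqref{eq:split}. All bounds below are uniform in $S$.

\paragraph{Upper bound.} A spread $\nu$ has $|\nu(\sigma)-m|^2=N\nu^{\otimes2}(r)\le\eps N$, so
$\nu(X)\le\nu(Y)+|w|\sqrt{\kappa\eps N}$. By \eqref{eq:gibbs} for $Y$ on $S$ and $\E|w|\le\sqrt N$,
we get $\E B_S\le Nf_S+\sqrt{\kappa\eps}\,N$.

\paragraph{A trial measure.} Write $Y(\sigma)=g\cdot\varphi(\sigma)$, with $g$ a finite-dimensional
standard Gaussian vector, and let $G_g$ be the Gibbs measure of $Y$ on $S$. Fix $\rho\in(0,1)$, take
an independent copy $g'$ of $g$, and put
\[
 g_\rho=\rho g+\sqrt{1-\rho^2}\,g',\qquad\nu=\E\bigl[G_{g_\rho}\bigm|g\bigr].
\]
The measure $\nu$ is independent of $w$, $I$ is convex, and $\E[g\mid g_\rho]=\rho g_\rho$. Therefore
\begin{equation}\label{eq:trial}
 \E\bigl[\nu(X)-I(\nu)\bigr]\ge\E\bigl[\rho\,G_g(Y)-I(G_g)\bigr]
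 =Nf_S-(1-\rho)\,\E G_g(Y)\ge Nf_S-C(1-\rho)N .
\end{equation}
The last step holds because a maximum of at most $2^N$ centered Gaussian variables of variance at
most $N\xi(1)$ has $L^2$ norm at most $CN$, with $C=C(\xi)$.

\paragraph{The trial measure is spread.} We claim that $\E\nu^{\otimes2}(r^2)\to0$. Consider the
matrix $A(g)=N^{-1}G_g((\sigma-m)^{\otimes2})$, whose derivatives of each order are bounded in $g$.
With Euclidean norms on tensors, its Hermite expansion gives
\begin{equation}\label{eq:hermite}
 \E\nu^{\otimes2}(r^2)=\E\bigl|\E[A(g_\rho)\mid g]\bigr|^2=\sum_{k\ge0}c_k\rho^{2k},\qquad
 c_k=\frac{|\E\nabla^kA|^2}{k!},\qquad\sum_{k\ge0}c_k=\E|A|^2\le1 .
\end{equation}
Differentiating a Gibbs average over $\sigma^0,\dots,\sigma^{j-1}$ inserts the tensor factor
$\sum_{i<j}\varphi(\sigma^i)-j\varphi(\sigma^j)$. So $\E\nabla^kA$ is a linear combination, with
coefficients depending only on $k$, of the tensors
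\[
 \E\,G_g^{\otimes(k+1)}\Bigl(N^{-1}(\sigma^0-m)^{\otimes2}\otimes\varphi(\sigma^{i_1})\otimes\dots
 \otimes\varphi(\sigma^{i_k})\Bigr),\qquad0\le i_1,\dots,i_k\le k .
\]
The squared norm of such a tensor equals
\begin{equation}\label{eq:tensor}
 \E\Bigl[r(\sigma^0,\tilde\sigma^0)^2\prod_{j=1}^kN\xi_q\bigl(r(\sigma^{i_j},\tilde\sigma^{i_j})\bigr)\Bigr],
\end{equation}
where $(\sigma^i)$ and $(\tilde\sigma^i)$ are independent arrays with law $\E G_g^{\otimes(k+1)}$.
Permutations within blocks preserve the law of $Y$ and act transitively on $S$. Hence
$\E G_g=u_S$, and each pair $(\sigma^i,\tilde\sigma^i)$ has law $u_S^{\otimes2}$. Taylor's formula
gives $|\xi_q(r)|\le\kappa r^2$, since $q+r\in[-1,1]$. By H\"older's inequality and
\eqref{eq:moments}, \eqref{eq:tensor} is at most $\kappa^kC_{k+1}/N$. So $c_k\to0$ for each fixed $k$.
The terms $k\ge l$ of \eqref{eq:hermite} sum to at most $\rho^{2l}$, and the claim follows.

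\paragraph{Lower bound.} By the claim, $\nu$ is spread with probability $1-o(1)$, and then
$B_S\ge\nu(X)-I(\nu)$. Otherwise this inequality fails by at most $2\max_S|X|+N\log2$, which has
$L^2$ norm $O(N)$. With \eqref{eq:trial} and the Cauchy--Schwarz inequality,
$N^{-1}\E B_S\ge f_S-C(1-\rho)-o(1)$. Let $N\to\infty$ and then $\rho\uparrow1$. \qed

\subsection{Lagrange multipliers: proof of Proposition~\ref*{prop:parisi}}\label{sec:parisi}

We need the formula of Talagrand \cite{Tal} and Panchenko \cite{Pan} with a spin law that depends on
the block.

\begin{parisi}[{\cite[Proposition~8.1]{CM}}]
Let $\eta$ be a polynomial with nonnegative coefficients and $\eta(0)=\eta'(0)=0$. Let
$P_1,\dots,P_K$ be finite positive measures on $\R$, each supported on two points. Put $N'=nK$ and
$P=\bigotimes_kP_k^{\otimes n}$, and let $\tilde Y$ be a centered Gaussian field on $\R^{N'}$ with
covariance $N'\eta(R(\tau,\tau'))$. Then
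\begin{equation}\label{eq:parisi}
 \lim_{n\to\infty}\frac1{N'}\E\log\int e^{\tilde Y(\tau)-\frac{N'}2\eta(\|\tau\|^2)}\,dP
 =\inf_{L,\gamma}\Bigl\{\frac1K\sum_{k=1}^K\Psi_k(0,0)
 +\frac12\int_0^Ls\eta''(s)(1-\gamma(s))\,ds\Bigr\}.
\end{equation}
The infimum is over $L\ge0$ and distribution functions $\gamma$ of finitely supported laws on
$[0,L]$. The function $\Psi_k$ solves \eqref{eq:pde} on $[0,L]$, with $(\eta,\gamma)$ in place of
$(\xi,\zeta)$ and $\Psi_k(L,y)=\log\int e^{y\tau-\eta'(L)\tau^2/2}P_k(d\tau)$.
\end{parisi}

In the notation of \cite{CM} this is the case $D=K$, $t=1/2$, $q=0$, with spin law proportional to
$P_1\otimes\dots\otimes P_K$ and covariance function $A\mapsto K\eta(\operatorname{tr}A/K)$. That
function is convex on positive semidefinite matrices, as required there, also when $\eta$ has odd
terms. Its gradient is a multiple of the identity, so a matrix path enters only through its
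normalized trace, whose law is $\gamma$. Step paths suffice by continuity. Increasing $L$, with
$\gamma=1$ on the added interval, does not change the expression in braces.

Let $a_S\in[-1,1]^K$ list the values of $m_S$ on the blocks. We use the standard Gaussian
interpolation bound: if the covariances of two centered Gaussian fields $W,W'$ on a finite
probability space $(\Omega,\pi)$ differ by at most $\Delta$ everywhere, then
\begin{equation}\label{eq:interp}
 \bigl|\E\log\pi(e^W)-\E\log\pi(e^{W'})\bigr|\le\Delta .
\end{equation}

\paragraph{Step 1: one sequence of slices suffices.} If $a_S-a_{S'}\to0$ along two sequences of
slices, then $f_S-f_{S'}\to0$. Indeed, by symmetry we may assume that the partitions agree. Flipping a
uniformly chosen set of plus spins, or of minus spins, in each block, and resetting the leftover sites,
couples $u_S$ and $u_{S'}$ so that only $o(N)$ spins differ. On the coupling space the covariances of
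the two fields $Y$ differ by $o(N)$. Now use \eqref{eq:interp}, and $\log|S|-\log|S'|=o(N)$ from
Stirling's formula.

By Lemma~\ref{lem:T}, $T$ is continuous on $[-1,1]^K$ and $\max_S|T(m_S)-T(a_S)|\to0$. By
compactness it is therefore enough to find, for each $a\in(-1,1)^K$, slices $S_N$ with
\begin{equation}\label{eq:goal}
 a_{S_N}\to a\qquad\text{and}\qquad f_{S_N}\to T(a).
\end{equation}

\paragraph{Step 2: $T(a)$ is a minimum over external fields.} Fix such an $a$ and put $q=\|a\|^2$ and
$\eta=\xi_q$. For $b\in\R^K$ let $P_k$ give weight $\frac12e^{b_k\tau}$ to each of the points
$\tau=\pm1-a_k$. Let $\cF(b)$ be the limit \eqref{eq:parisi} plus $\frac12\eta(1-q)$. We show that
\begin{equation}\label{eq:dual}
 \inf_b\cF(b)=T(a).
\end{equation}
Substitute $t=q+s$, $\zeta(t)=\gamma(s)$ and $Q=q+L$, where we may assume $Q\ge1$. Put
$V=\eta'(L)=\int_q^Q\xi''$ and $h=\int_q^Q\xi''(1-\zeta)$, and write
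$\phi^\alpha(y)=\phi(y)-\alpha y$. On the support of $P_k$ we have $\tau^2=1-a_k^2-2a_k\tau$, so
\[
 \Psi_k(L,y)=(\log\cosh)^{a_k}(y+b_k+a_kV)-\tfrac12V(1-a_k^2).
\]
Shifting the Gaussian variable shows that
$\CH_{z,v}(\phi^\alpha)(y)=(\CH_{z,v}\phi)^\alpha(y-\alpha zv)-\frac12\alpha^2zv$. Let $\Phi^Q$ solve
\eqref{eq:pde} on $[q,Q]$ with $\Phi^Q(Q,\cdot)=\log\cosh$. Applying the last identity on each step,
\[
 \Psi_k(0,0)=\Phi^Q(q,b_k')-a_kb_k'+\tfrac12(a_k^2h-V),\qquad b_k'=b_k+a_kh .
\]
Since $\eta(1-q)=\int_q^1(1-t)\xi''$, collecting the integrals gives
\begin{equation}\label{eq:F}
 \cF(b)=\inf_{Q\ge1,\ \zeta}\Bigl\{\frac1K\sum_k\bigl[\Phi^Q(q,b_k')-a_kb_k'\bigr]
 -\frac12\int_q^1t\xi''\zeta+\frac12\int_1^Q\xi''\,(t-1-t\zeta)\Bigr\}.
\end{equation}
Take the infimum over $b$, equivalently over $b'$. The terms with $Q=1$ give exactly $T(a)$.

Larger $Q$ gives nothing smaller. For $z\in(0,1]$ we have $(\cosh^z)''\ge z^2\cosh^z$, hence
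$\CH_{z,v}\log\cosh\ge\log\cosh+zv/2$; for $z=0$ this is Jensen's inequality. Thus
$\Phi^Q(q,\cdot)\ge\Phi^1(q,\cdot)+\frac12\int_1^Q\xi''\zeta$, where $\Phi^1$ is built from $\zeta$
on $[q,1)$. At fixed $b'$, the interval $[1,Q]$ therefore adds at least
$\frac12\int_1^Q\xi''(t-1)(1-\zeta)\ge0$ to the braces. This proves \eqref{eq:dual}.

\paragraph{Step 3: the optimal field selects the slice.} By \eqref{eq:F} and \eqref{eq:class},
$\cF(b)-\frac12\|b\|^2$ is concave, so $\cF$ is continuous. Keeping only the configuration aligned
with $b$ on the left of \eqref{eq:parisi} gives $\cF(b)\ge K^{-1}\sum_k(1-|a_k|)|b_k|-C$. So $\cF$
has a minimizer $b^*$, and by concavity and minimality,
\begin{equation}\label{eq:flat}
 \cF(b^*+u)\le2\cF(b^*)-\cF(b^*-u)+\|u\|^2\le\cF(b^*)+\|u\|^2\qquad(u\in\R^K).
\end{equation}
Fix a partition, and consider only its slices whose leftover spins equal $1$. Setting
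$\tau_i=\sigma_i-a_k$ on block $k$, these slices split the integral in \eqref{eq:parisi} into at most
$J$ parts. Let $\tilde f_S$ be $\frac1{N'}\E\log$ of the part $S$ at $b=0$, plus
$\frac12\eta(1-q)$. The external field is constant on each part. The logarithm of each part is
sub-Gaussian with variance proxy $O(N)$, so exchanging $\E$ with the maximum over the parts costs
$O(\sqrt{N\log J})$. Hence
\[
 \cF(b)=\lim_{N\to\infty}\max_S\bigl[\tilde f_S+R(b,a_S-a)\bigr]\qquad(b\in\R^K).
\]
Let $S_N$ attain this maximum at $b^*$, and let $v$ be a limit point of $a_{S_N}-a$. Testing the
maximum at $b^*+u$ with $S_N$ and using \eqref{eq:flat} gives $R(u,v)\le\|u\|^2$. The choice $u=v/2$
forces $v=0$. So $a_{S_N}\to a$ and $\tilde f_{S_N}\to\cF(b^*)=T(a)$.

Finally, $\|m_{S_N}\|^2\to q$, and uniformly on $S_N$ we have
$R(\tau,\tau')=r(\sigma,\sigma')+o(1)$ and $\|\tau\|^2=1-q+o(1)$. By \eqref{eq:interp},
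$f_{S_N}-\tilde f_{S_N}\to0$. This proves \eqref{eq:goal}. \qed

\appendix
\section{Two continuity bounds}\label{app}

\begin{lemma}[The TAP correction]\label{lem:T}
\textup{(a)} $T$ is uniformly continuous for the Wasserstein distance $W_1$. In particular it is
bounded, and $|T(x)-T(y)|\le\omega(\|x-y\|)$ for a nondecreasing $\omega$, independent of $N$, with
$\omega(0+)=0$.

\textup{(b)} Deleting the degrees above $d$ from $\xi$ changes $T$ by at most $\xi_{>d}'(1)$.
\end{lemma}

\begin{proof}
If $\phi$ satisfies \eqref{eq:class}, then
$\partial_v\CH_{z,v}\phi=\frac12((\CH_{z,v}\phi)''+z(\CH_{z,v}\phi)'^2)\in[0,\frac12]$. Each
$\CH_{z,v}$ is $1$-Lipschitz for the supremum norm. So changing the variances $v$ of the steps changes
$\Phi_\zeta(q,\cdot)$ by at most half the sum of the absolute changes. Together with the integral term
of \eqref{eq:T}, this proves (b). It also shows that the braces in \eqref{eq:T} are
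$\xi''(1)$-Lipschitz in $q$.

By It\^o's formula, $\partial_b\Phi_\zeta$ is a martingale along the diffusion with drift
$\xi''\zeta\,\partial_b\Phi_\zeta$ and variance rate $\xi''$. Thus
$\partial_b\Phi_\zeta(q,b)=\E\tanh(b+\Delta+W)$, where $|\Delta|\le\xi'(1)$ and $W$ is centered
Gaussian of variance at most $\xi'(1)$. From $1-\tanh y\le2e^{-2y}$ we get
$1-\partial_b\Phi_\zeta(q,b)\le2e^{4\xi'(1)-2b}$. As $\Phi_\zeta(q,\cdot)$ is even, restricting the
inner infimum in \eqref{eq:T} to $|b|\le\ell$ raises it by at most $e^{4\xi'(1)-2\ell}$, for all
$|a|\le1$. The restricted infimum is $\ell$-Lipschitz in $a$. So the inner infimum is continuous up to
$a=\pm1$, and for every $\ell>0$,
\[
 |T(\lambda)-T(\lambda')|\le\bigl(\ell+2\xi''(1)\bigr)W_1(\lambda,\lambda')+e^{4\xi'(1)-2\ell}.
 \qedhere
\]
\end{proof}

\begin{lemma}[The field]\label{lem:gauss}
$H$ has a continuous version, $H(0)=0$, and for $m\in\cube$ and $\delta,u>0$,
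\[
 \Prob\Bigl(\sup_{x\in\cube,\ \|x-m\|\le\delta}|H(x)-H(m)|>(\sqrt\kappa\,\delta+u)N\Bigr)
 \le2e^{-u^2N/(2\kappa\delta^2)} .
\]
\end{lemma}

\begin{proof}
On the cube,
$\E(H(x)-H(y))^2=\sum_p\beta_p^2N^{1-p}|x^{\otimes p}-y^{\otimes p}|^2\le\kappa|x-y|^2$, by
telescoping each tensor difference. Kolmogorov's criterion gives continuity. The Sudakov--Fernique
comparison with $\sqrt\kappa\,w\cdot(x-m)$, for a standard Gaussian vector $w$, bounds the expected
supremum of each of $\pm(H(x)-H(m))$ by $\sqrt\kappa\,\delta N$. The variances are at most
$\kappa\delta^2N$, and Gaussian concentration finishes the proof.
\end{proof}

\end{document}
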